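\documentclass[a4paper,12pt,oneside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm,latexsym}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\AIC}{\mathit{AIC}}
\newcommand{\K}{\hat K}

\begin{document}
\title{Global and local complexity without constructivity: the optimal inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Galatolo proved that in a constructive dynamical system the complexity of every orbit, measured against a function $f$, is at most the generalized topological entropy $h^f(T)$. He also showed that this can fail without constructivity. We find the inequality that holds for all maps of compact metric spaces. If $f$ is sublinear and grows faster than $\log\log n$, orbit complexity is still at most $h^f(T)$, provided that it is measured against $f_a(n)=\min_m\{2^{af(m)}+nf(m)/m\}$ with $a>h^f(T)$. Maps of the annulus show that this is optimal for every such $f$. In particular, if the polynomial entropy is $h$, then $n$ steps of any orbit can be described with $n^{h/(1+h)+o(1)}$ bits, and the exponent cannot be lowered. We also treat slower functions. Finally, among the functions for which $f(n)/n$ decreases to zero, we determine exactly those for which the original inequality is true in every system.
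\end{abstract}

\tableofcontents

\section{Introduction}

A system with zero topological entropy can still be complicated, and there are two natural ways to say how much. One can count the orbit segments of length $n$ that can be told apart at accuracy $\epsilon$, obtaining a number $s(n,\epsilon)$. Or one can fix an orbit and ask how many bits a program needs in order to print its first $n$ steps. Comparing $\log s(n,\epsilon)$ and this number of bits with a function $f(n)$ gives the generalized topological entropy $h^f(T)$ and the orbit complexity $\K^f(x)$ of Galatolo \cite{G}. The first is close to the slow entropy of \cite{KT}, and for $f=\log$ it is the polynomial entropy of \cite{Marco}.

The main theorem of \cite{G} is the inequality
\begin{equation}\label{gal}
\K^f(x)\le h^f(T),
\end{equation}
for compact systems that are constructive, that is, whose metric and map can be approximated by algorithms. For $f(n)=n$ no such assumption is needed, by the work of Brudno \cite{Brudno}. For $f=\log$ the inequality fails for a rotation by a random angle \cite{G}. Later, Galatolo, Hoyrup and Rojas \cite{GHR} gave an algorithmic proof that the topological entropy of a computable system is the supremum of its orbit complexities, and Dinowitz \cite{Din} obtained point-to-set principles for entropy and pressure. These two papers deal with linear growth of information, and the map is either computable or supplied by an oracle.

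This leaves the question of how complex an orbit can be when only $h^f(T)$ is known. Our main result (Theorem \ref{main}) answers it. Put
$$f_a(n)=\min_{m\ge1}\Big\{2^{af(m)}+\frac nm f(m)\Big\}.$$
If $f$ is sublinear and $\log\log n=o(f(n))$, then for every map $T$ of a compact metric space and every point $x$,
\begin{equation}\label{new}
\K^{f_a}(x)\le h^f(T)\qquad\text{for all } a>h^f(T).
\end{equation}
Neither computability nor continuity is assumed, and no oracle is used. Conversely, for each $a>0$ there is a continuous map of the annulus with $h^f(T)=a$ and $\K^{f_a}(x)\ge a$ at every interior point (Theorem \ref{sharp} and Corollary \ref{opt}). A second estimate covers slower functions. For systems with $h^f(T)\le h$, where $0<h<\infty$, we get the following bounds, each of which is attained along a sequence of times.
\begin{center}
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{c|c}
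$f(n)$ & information in $n$ steps of an orbit\\ \hline
$\log\log n$ & $(\log n)^{\max(1,h)+o(1)}$\\
$\log n$ & $n^{h/(1+h)+o(1)}$\\
$n^\gamma,\ 0<\gamma<1$ & $(h^{1/\gamma}+o(1))\,n/(\log n)^{1/\gamma-1}$\\
$n/\log n$ & $(h+o(1))\,n/\log\log n$
\end{tabular}
\end{center}

Another result (Theorem \ref{char}) says when constructivity can simply be deleted from Galatolo's theorem. If $\kappa(n)=f(n)/n$ decreases to zero, then (\ref{gal}) holds in all systems if and only if $\kappa(2^n)\sim\kappa(n)$.

The closest earlier estimates concern sequences over a finite alphabet. Mauduit and Moreira \cite{MM} give upper and lower bounds for the number of words occurring in sequences with a prescribed subexponential bound on subword complexity. A basic device there is to list the blocks of length $m$ and to write a long word as a sequence of entries of the list. We use it too. Writing the list symbol by symbol costs about $m\,s(m,\epsilon)$ bits. This is enough for (\ref{new}) when $\log n=o(f(n))$, but for polynomial entropy $h$ it only gives the exponent $(h+1)/(h+2)$. For subshifts with $h\ge1$, the Lempel--Ziv estimates of Raskhodnikova, Ron, Rubinfeld and Smith \cite{RRRS} give the exponent $1-1/h$. They rely on exact repetitions, which can be copied any number of times without loss, and our examples show that this exponent is false for homeomorphisms of the annulus.

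The main step of our proof is that in any system the list costs only about $s(m,\epsilon)^{1+\delta}\log m$ bits, for every $\delta>0$. As in \cite{RRRS}, stored information is charged to distinct blocks. To keep errors from accumulating we use Bogolyubov's method of averaging over sums of almost periods \cite{Bog}, together with Chang's lemma \cite{Chang}.

In Section 2 we recall orbit complexity and explain how approximate orbits give symbolic ones.

In Section 3 we recall generalized topological entropy and study $f_a$.

In Section 4 we show that a real sequence with few distinguishable translates has a short description.

In Section 5 we prove the upper bounds.

In Section 6 we construct the extremal systems and draw the consequences.

\section{Information content and orbit complexity}

Logarithms are in base $2$. Fix a universal machine. The algorithmic information content $\AIC(w)$ of a finite object $w$ is the length of a shortest binary program printing $w$, and $\AIC(w|n)$ is defined in the same way with $n$ given to the program. At most $2^{t+1}$ strings satisfy $\AIC(w|n)\le t$. Several descriptions can be joined into one if all but the last are made self-delimiting, which multiplies their lengths by at most a constant.

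Throughout, $(X,d)$ is a compact metric space and $T:X\to X$ is any map. Let $\beta=\{B_1,\dots,B_N\}$ be a finite open cover. A string $\omega$ {\em codes $n$ steps of $x$} if it has length $n$ and $T^tx\in B_{\omega(t)}$ for $0\le t<n$. A {\em scale} is a positive, nondecreasing, unbounded function on the positive integers. In examples such as $\log n$ we change finitely many values when necessary.

\begin{definition}[\cite{G}]
For a scale $f$, put
$$\K(x,\beta,n)=\min\{\AIC(\omega|n):\omega\text{ codes $n$ steps of }x\},$$
$$\K^f(x)=\sup_\beta\ \limsup_{n\to\infty}\frac{\K(x,\beta,n)}{f(n)}.$$
\end{definition}

It is convenient to replace symbols by real vectors. Choose $\lambda>0$ such that every open ball of radius $\lambda$ lies in a member of $\beta$, and define $\Phi:X\to[0,1]^N$ by
$$\Phi_i(x)=\min\{1,\ d(x,X\setminus B_i)/\lambda\},$$
with $\Phi_i=1$ if $B_i=X$. Vectors, and finite sequences of vectors, are always compared in the maximum norm. The map $\Phi$ is $1/\lambda$-Lipschitz, some coordinate of $\Phi(x)$ equals $1$, and $\Phi_i(x)>0$ implies $x\in B_i$.

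\begin{remark}\label{symbol}
If $\|v-\Phi(x)\|<1/2$ and $v_i$ is a largest coordinate of $v$, then $v_i>1/2$, and so $x\in B_i$.
\end{remark}

From now on $\rho=1/12$. The {\em $\ell$-segment} of $x$ is $(\Phi(T^tx))_{0\le t<\ell}$.

\begin{definition}
An $\ell$-dictionary is a list of sequences of $\ell$ rational vectors, each of which is within $\rho$ of the $\ell$-segment of some point. It serves a point $y$ if the $\ell$-segment of $y$ is within $2\rho$ of one of its entries.
\end{definition}

\section{Generalized topological entropy}

Let $d_m(x,y)=\max_{0\le t<m}d(T^tx,T^ty)$. Let $s(m,\epsilon)$ be the largest cardinality of a set whose points are at mutual $d_m$-distance greater than $\epsilon$. This number is finite, nondecreasing in $m$ and nonincreasing in $\epsilon$. Following \cite{G}, put
$$h^f(T)=\sup_{\epsilon>0}\ \limsup_{m\to\infty}\frac{\log s(m,\epsilon)}{f(m)}.$$

The next lemma is the greedy selection used in \cite{G}, applied to a dictionary.

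\begin{lemma}\label{dict}
Let $0<\epsilon\le\rho\lambda$. There is an algorithm which reads an $\ell$-dictionary and writes at most $s(\ell,\epsilon)$ strings, such that for every point served by the dictionary one of these strings codes $\ell$ steps of that point.
\end{lemma}

{\em Proof.} Read the entries in order, and keep an entry if its distance from all those already kept exceeds $3\rho$. The segments approximated by two kept entries are more than $\rho$ apart, so the corresponding points are at $d_\ell$-distance greater than $\rho\lambda$. Hence at most $s(\ell,\epsilon)$ entries are kept. The segment of a served point is within $5\rho<1/2$ of a kept entry. Turn each kept entry into a string by Remark \ref{symbol}. $\Box$

\begin{remark}
In a constructive system, a program of bounded length can enumerate, given $n$, an $n$-dictionary serving all points. It does so by following the orbits of the ideal points. The lemma then gives $\K(x,\beta,n)\le\log s(n,\epsilon)+O(1)$, which is Galatolo's proof of (\ref{gal}). In a general system the dictionary has to be included in the program.
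\end{remark}

Call a scale $f$ {\em sublinear} if $\liminf f(n)/n=0$.

\begin{definition}
For a sublinear scale $f$, a number $a>0$ and real $t\ge0$, put
$$f_a(t)=\min_{m\ge1}\Big\{2^{af(m)}+\frac tm f(m)\Big\},$$
and let $m(t)$ be the least integer attaining the minimum.
\end{definition}

The minimum exists because $f$ is unbounded. The first term will be the cost of a dictionary of blocks of length about $m$, and the second will account for the choice of $t/m$ blocks from it.

\begin{lemma}\label{fa}
The function $f_a$ is concave, increasing and Lipschitz. As $t\to\infty$, its slope tends to $0$, while $m(t)\to\infty$ and $f_a(t)\to\infty$.
\end{lemma}

{\em Proof.} It is a minimum of increasing affine functions, and $f_a(t)\le f_a(0)+tf(1)$. This gives the first sentence. For each $m$ we have $\limsup f_a(t)/t\le f(m)/m$. Thus $f_a(t)/t\to0$, and by concavity the slope tends to $0$. Since $0<f(m(t))/m(t)\le f_a(t)/t$, we get $m(t)\to\infty$. Finally $f_a(t)\ge2^{af(m(t))}$. $\Box$

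\section{Almost periods, short descriptions}

Write $e(\theta)=\exp(2\pi\sqrt{-1}\,\theta)$. A finite set $\Lambda\subset{\bf R}/{\bf Z}$ is {\em dissociated} if no nontrivial combination of its elements with coefficients in $\{-1,0,1\}$ vanishes. If $\Lambda$ is a maximal dissociated subset of $\Gamma$, then each element of $\Gamma$ is a combination of elements of $\Lambda$ with such coefficients. We recall the following lemma with its standard proof.

\begin{lemma}[Chang \cite{Chang}]\label{chang}
Let $H\subset{\bf Z}/M{\bf Z}$ be nonempty, let $\eta>0$, and let $\Lambda\subset\frac1M{\bf Z}/{\bf Z}$ be dissociated. If $|\sum_{h\in H}e(h\xi)|\ge\eta|H|$ for every $\xi\in\Lambda$, then $|\Lambda|\le2\eta^{-2}\ln(M/|H|)$.
\end{lemma}

{\em Proof.} Choose $z_\xi$ of modulus one so that $F(h)=\sum_{\xi\in\Lambda}\mathrm{Re}(z_\xi e(h\xi))$ has mean at least $\eta|\Lambda|$ on $H$. By Jensen's inequality, the mean of $\exp(\eta F)$ on ${\bf Z}/M{\bf Z}$ is at least $(|H|/M)\exp(\eta^2|\Lambda|)$. On the other hand, apply $\exp(\eta y)\le\cosh\eta+y\sinh\eta$, valid for $|y|\le1$, to each summand of $F$, and expand the product. By dissociativity the same mean is at most $(\cosh\eta)^{|\Lambda|}\le\exp(\eta^2|\Lambda|/2)$. $\Box$

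\medskip

For $0<\delta\le1$ put
\begin{equation}\label{const}
D=\lceil6/\delta\rceil,\qquad k=D(D+1),\qquad \tau=\frac{\rho}{9k}.
\end{equation}
The next proposition takes the place of constructivity. It is essential that $\tau$ depends neither on $m$ nor on $c$.

\begin{proposition}\label{key}
For every $0<\delta\le1$ and every integer $L>k$ there is a constant $C$ with the following property. Let $u:\{0,1,2,\dots\}\to[0,1]$, let $r\ge2$ be a power of two, and let $m$ be an integer with $(k+1)r\le m\le Lr$. Suppose that $\{0,\dots,r-1\}$ is colored with $c$ colors, and that
\begin{equation}\label{color}
|u(i+t)-u(i'+t)|\le\tau\qquad(0\le t<m)
\end{equation}
whenever $i$ and $i'$ have the same color. Then there is a rational sequence $w$ of length $m-kr$ such that $|w(t)-u(t)|\le\rho$ for $0\le t<m-kr$ and
$$\AIC(w)\le C\,(c^{1+\delta}+c^\delta\log m).$$
\end{proposition}

{\em Proof.} The idea is to cut time into $O(c)$ pieces, to approximate $u$ on each piece by a trigonometric polynomial, and to let the pieces share the binary digits of their frequencies. In this proof intervals are intervals of integers, and implied constants depend only on $\delta$ and $L$.

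\medskip
{\em Step 1: almost periods.} Put $r_0=1$. If $r_{j-1}<r$, let $t_j$ be the largest integer below $r$ whose color occurs in $[0,r_{j-1}]$. Choose $a_j\in[0,r_{j-1}]$ of that color, and let $r_j$ be the power of two with $r_j/2\le t_j<r_j$. Since $t_j\ge r_{j-1}$, we have $2r_{j-1}\le r_j\le r$. The construction ends with $r_J=r$.

For $1\le j\le J$ let $c_j\ge1$ be the number of colors in $I_j=(r_j/4,r_j/2]$. If $j'\ge j+3$, all elements of $I_{j'}$ exceed $r_{j+1}>t_{j+1}$. Their colors therefore do not occur in $[0,r_j]$, which contains $I_j$. Hence
\begin{equation}\label{sumc}
J\le\sum_{j=1}^Jc_j\le3c.
\end{equation}
Let $A_j$ be a largest color class in $I_j$, let $v_j=\min A_j$, and put $H_j=A_j-v_j$. Then $H_j\subset[0,r_j)$ and $|H_j|\ge r_j/(4c_j)$. We claim that
\begin{equation}\label{period}
|u(t+h)-u(t)|\le3\tau\qquad(h\in H_j,\ \ r_{j-1}\le t<m-r).
\end{equation}
Put $t'=t-a_j+t_j$. Applying (\ref{color}) to the pair $a_j,t_j$ gives $|u(t)-u(t')|\le\tau$ and $|u(t+h)-u(t'+h)|\le\tau$. Since $v_j\le t_j\le t'<m$, applying it to the pair $v_j,v_j+h$ gives $|u(t')-u(t'+h)|\le\tau$. This proves (\ref{period}).

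\medskip
{\em Step 2: a tree of bounded depth.} Let $b$ be the least power of two such that
\begin{equation}\label{b}
b\ge L,\qquad b^D>3c,\qquad (2/b)^D(32\,b^{D+1})^{1/2}\le\rho/3.
\end{equation}
The last condition holds as soon as $b$ exceeds a constant. So $b=O(c^{1/D})$ and $b^6=O(c^\delta)$.

Each $j\in[1,J]$ has at most $D$ digits in base $b$. Let $p(j)<j$ be obtained by replacing its lowest nonzero digit by zero. Let $P(j)$ be the set of nonzero terms of the sequence $j,p(j),p(p(j)),\dots$, which stops at $0$. Then $|P(j)|\le D$.

For a given $i$, at most $Db$ integers $j$ satisfy $p(j)\le i<j$. Indeed, if the lowest nonzero digit of such a $j$ is the coefficient of $b^l$, then $p(j)=b^{l+1}\lfloor i/b^{l+1}\rfloor$, so $j$ is determined by $l$ and that digit. Writing each logarithm as a sum of terms $\log(r_{i+1}/r_i)$, we obtain
\begin{equation}\label{tree}
\sum_{j=1}^J\log\frac{r_j}{r_{p(j)}}\le Db\log r.
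\end{equation}

\medskip
{\em Step 3: frequencies.} For $0\le j\le J$ let $M_j=8br_j$, a power of two, and let $E_j=\frac1{M_j}{\bf Z}/{\bf Z}$, represented in $[0,1)$. For $\xi\in[0,1)$ write $\xi^{(i)}=\lfloor M_i\xi\rfloor/M_i\in E_i$. This is a truncation of the binary expansion, so $(\xi^{(j)})^{(i)}=\xi^{(i)}$ for $i\le j$. For $j\ge1$ put
$$\mu_j(\xi)=\frac1{|H_j|}\sum_{h\in H_j}e(h\xi).$$
By Parseval's identity,
\begin{equation}\label{pars}
\sum_{\xi\in E_j}|\mu_j(\xi)|^2=\frac{M_j}{|H_j|}\le32\,bc_j\le32\,b^{D+1}.
\end{equation}
Define $\Gamma_0=E_0$ and, recursively,
$$\Gamma_j=\{\xi\in E_j:\ |\mu_j(\xi)|\ge1/b\ \text{ and }\ \xi^{(p(j))}\in\Gamma_{p(j)}\}.$$
Let $\Lambda_j$ be a maximal dissociated subset of $\Gamma_j$. By (\ref{pars}) and Lemma \ref{chang}, for $j\ge1$,
\begin{equation}\label{sizes}
|\Gamma_j|\le32\,b^3c_j,\qquad|\Lambda_j|\le2b^2\ln(32\,b^{D+1})=O(b^3).
\end{equation}
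If $\xi\in E_j\setminus\Gamma_j$, unwinding the definition gives an $i\in P(j)$ with $|\mu_i(\xi^{(i)})|<1/b$. Also $|\mu_i(\xi)-\mu_i(\xi^{(i)})|\le2\pi r_i/M_i<1/b$, so $|\mu_i(\xi)|<2/b$. Consequently the function $\nu_j=\prod_{i\in P(j)}\mu_i^{D+1}$ satisfies
\begin{equation}\label{small}
|\nu_j(\xi)|\le(2/b)^D|\mu_j(\xi)|\qquad(\xi\in E_j\setminus\Gamma_j).
\end{equation}

\medskip
{\em Step 4: approximation.} Divide $[1,m-kr)$ into the pieces $W_j=[r_{j-1},r_j)$ for $1\le j<J$, and $W_J=[r_{J-1},m-kr)$. Fix $j$ and $t\in W_j$. For each $i\in P(j)$ choose $D+1$ elements of $H_i$, all uniformly and independently, and let $h$ be the sum of all the chosen elements.

There are at most $k$ summands, each smaller than $r_j$. If we add them to $t$ one at a time, each addition starts at a point of $[r_{j-1},m-r)$. As $r_{i-1}\le r_{j-1}$ for $i\in P(j)$, (\ref{period}) applies each time. Therefore
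$$|{\bf E}\,u(t+h)-u(t)|\le3k\tau=\rho/3.$$
Moreover $t+h<(k+1)r_j$ if $j<J$, and $t+h<m$ if $j=J$. In both cases $t+h<Lr_j\le M_j$. On $[0,M_j)$ expand $u(y)=\sum_{\xi\in E_j}\hat u_j(\xi)e(y\xi)$, where $\sum|\hat u_j(\xi)|^2\le1$. Then
$${\bf E}\,u(t+h)=\sum_{\xi\in E_j}\hat u_j(\xi)\nu_j(\xi)e(t\xi).$$
By (\ref{small}), the Cauchy--Schwarz inequality, (\ref{pars}) and (\ref{b}), the terms with $\xi\notin\Gamma_j$ contribute at most $\rho/3$ in absolute value. Hence
\begin{equation}\label{approx}
\Big|u(t)-\sum_{\xi\in\Gamma_j}\hat u_j(\xi)\nu_j(\xi)e(t\xi)\Big|\le\frac{2\rho}3\qquad(t\in W_j).
\end{equation}

\medskip
{\em Step 5: the program.} The program begins with $m$, $b$, an approximation $w(0)$ of $u(0)$, and the set $\{\log r_j\}\subset[0,\log m]$. This takes $O(\log m+\log b)$ bits. Note that every $\Gamma_j$ has $b^{O(1)}$ elements. For $j=1,\dots,J$ in turn, the program contains the following data.
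\begin{itemize}
\item The numbers $|\Lambda_j|$ and $|\Gamma_j|$, in $O(\log b)$ bits.
\item For each $\xi\in\Lambda_j$, the position of $\xi^{(p(j))}$ in the already known set $\Gamma_{p(j)}$, and the remaining binary digits of $\xi$. This takes $O(\log b)+\log(r_j/r_{p(j)})$ bits.
\item For each $\xi\in\Gamma_j$, its expression in terms of $\Lambda_j$ with coefficients in $\{-1,0,1\}$, in $O(b^3)$ bits.
\item For each $\xi\in\Gamma_j$, the number $\hat u_j(\xi)\nu_j(\xi)$ with error at most $\rho/(6|\Gamma_j|)$. Its modulus is at most one, so this takes $O(\log b)$ bits.
\end{itemize}
For $t\in W_j$ the program computes the real part of the sum in (\ref{approx}), with the rounded coefficients, to within $\rho/6$. It prints the result as $w(t)$. Then $|w(t)-u(t)|\le\rho$. By (\ref{sumc}), (\ref{tree}) and (\ref{sizes}), the length of the program is
$$O\big(b^3(J\log b+b\log m)+b^6c\big)=O(c^{1+\delta}+c^\delta\log m).\qquad\Box$$

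\section{Generalized entropy and orbit complexity}

We first prove an inequality at finite times, uniform in the point.

\begin{theorem}\label{finite}
Let $T$ be any map of a compact metric space $X$, let $\beta$ be a finite open cover, and let $0<\delta\le1$. There are $\epsilon>0$ and $C$ such that for all $x\in X$ and all $m,n\ge1$, with $s=s(m,\epsilon)$,
$$\K(x,\beta,n)\le(1+\delta)\frac nm\log s+Cs^{1+\delta}+Cs^\delta\min\Big\{s,\Big\lceil\frac nm\Big\rceil\Big\}\log m.$$
\end{theorem}

{\em Proof.} Take $k$ and $\tau$ from (\ref{const}). Put $\epsilon=\lambda\tau/2$ and fix an integer $L\ge2(k+2)(1+\delta)/\delta$.

For each of the finitely many $m<2L$, fix a finite $m$-dictionary serving all points. Cutting the orbit into blocks of length $m$ and using Lemma \ref{dict} gives $\K(x,\beta,n)\le\lceil n/m\rceil\log s+O(1)$, which suffices.

Now let $m\ge2L$. Let $r\ge2$ be the power of two with $m/L\le r<2m/L$, and put
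$$\ell=m-(k+2)r\ge\frac m{1+\delta},\qquad q=\Big\lceil\frac n\ell\Big\rceil,\qquad y_j=T^{j\ell}x\quad(0\le j<q).$$
Using a maximal separated set, partition $X$ into at most $s$ {\em cells} of $d_m$-diameter at most $2\epsilon$. The $m$-segments of two points of one cell are within $\tau$ of each other. Let $S_j$ be the set of cells visited by $y_j,Ty_j,\dots,T^{r-1}y_j$.

Choose a set of indices $Y$, containing $0$, which is maximal with the property that the sets $S_j$, $j\in Y$, are pairwise disjoint. Then
$$\sum_{j\in Y}|S_j|\le s,\qquad|Y|\le\min\{s,q\}\le2\min\{s,\lceil n/m\rceil\}.$$
For $j\in Y$, color $i\in\{0,\dots,r-1\}$ by the cell of $T^iy_j$, and apply Proposition \ref{key} to each coordinate of $t\mapsto\Phi(T^ty_j)$. We obtain a sequence $w_j$ of $m-kr=\ell+2r$ rational vectors, within $\rho$ of the $(\ell+2r)$-segment of $y_j$. The numbers $m,r$ and all these sequences together can be described with
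\begin{equation}\label{cost}
O\Big(\sum_{j\in Y}\big(|S_j|^{1+\delta}+|S_j|^\delta\log m\big)\Big)=O\big(s^{1+\delta}+s^\delta|Y|\log m\big)
\end{equation}
bits, in a self-delimiting way.

The blocks of $\ell$ consecutive terms of the sequences $w_j$ form an $\ell$-dictionary. We claim that it serves $T^ry_i$ for every $0\le i<q$. By maximality, $S_i$ meets $S_j$ for some $j\in Y$. So $T^vy_i$ and $T^{v'}y_j$ lie in one cell for some $0\le v,v'<r$. As $r-v+\ell\le m$, the $\ell$-segments of $T^ry_i$ and $T^{r-v+v'}y_j$ are within $\tau$ of each other. As $0<r-v+v'<2r$, the second segment is within $\rho$ of a block of $w_j$. Since $\tau\le\rho$, the claim follows.

From the data counted in (\ref{cost}), Lemma \ref{dict} computes a list of at most $s(\ell,\epsilon)\le s$ strings. A single further integer smaller than $s^q$ selects from this list codings of $\ell$ steps of $T^ry_0,\dots,T^ry_{q-1}$. A coding of the first $r$ steps of $x$ is read from $w_0$ by Remark \ref{symbol}. The program joins these strings and prints the first $n$ symbols. Its length is at most $q\log s+O(1)$ plus the quantity (\ref{cost}). Since $q\le(1+\delta)n/m+1$, the theorem follows. $\Box$

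\begin{theorem}\label{main}
Let $T$ be any map of a compact metric space $X$, let $f$ be a scale, and let $a>h^f(T)$.
\begin{itemize}
\item[(i)] If $f$ is sublinear and $\log\log n=o(f(n))$, then for every $x\in X$
$$\K^{f_a}(x)\le h^f(T).$$
\item[(ii)] With no condition on $f$, for every finite open cover $\beta$ and every $\eta>0$,
$$\sup_{x\in X}\K(x,\beta,n)=o\big(2^{af(n)}+2^{\eta f(n)}\log n\big).$$
\end{itemize}
\end{theorem}

{\em Proof.} Fix $\beta$. Choose $a'>h^f(T)$ and $0<\delta\le1$ with $(1+\delta)a'<a$, and take $\epsilon$ from Theorem \ref{finite}. For large $m$ we have $s(m,\epsilon)\le2^{a'f(m)}$.

In case (i), $\log m=2^{o(f(m))}$. So the last two terms in Theorem \ref{finite} are $o(2^{af(m)})$, uniformly in $n$ and $x$. Take $m=m(n)$, which tends to infinity by Lemma \ref{fa}. For large $n$ and all $x$,
$$\K(x,\beta,n)\le(1+\delta)a'\Big(\frac nmf(m)+2^{af(m)}\Big)=(1+\delta)a'f_a(n).$$
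Now let $\delta\to0$ and $a'\to h^f(T)$.

For (ii), require also $\delta a'<\eta$, and take $m=n$. $\Box$

\section{Systems with the largest orbit complexity}

The extremal systems turn a circle back and forth according to a random sequence of digits. The digits are read more and more slowly, at the largest speed that the entropy allows.

\begin{example}\label{ex}
Let $f$ be a sublinear scale, let $a>0$, and put $G(t)=a(f_a(t)-f_a(0))$. Given $z_1,z_2,\ldots\in\{0,1\}$ and $z_0=0$, let $Z:[0,\infty)\to[0,1/2]$ be the piecewise linear interpolation of the values $Z(j)=z_j/2$. Put $\psi(t)=Z(G(t))$ for $t\ge0$, and $\psi(t)=0$ for $t<0$. On the annulus ${\cal A}=[-\infty,\infty]\times{\bf R}/{\bf Z}$ define
$$T(t,\theta)=\big(t+1,\ \theta+\psi(t+1)-\psi(t)\big),\qquad T(\pm\infty,\theta)=(\pm\infty,\theta).$$
By Lemma \ref{fa}, $\psi$ is Lipschitz and $\psi(t+1)-\psi(t)\to0$ as $|t|\to\infty$. Thus $T$ is a homeomorphism. It maps the smaller annulus ${\cal A}^+=[0,\infty]\times{\bf R}/{\bf Z}$ into itself.
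\end{example}

\begin{theorem}\label{sharp}
In Example \ref{ex} the following statements hold.
\begin{itemize}
\item[(i)] For every choice of the digits, $h^f(T|_{{\cal A}^+})\le a$. If $\limsup\log n/f(n)\le a$, then $h^f(T)\le a$ also on ${\cal A}$.
\item[(ii)] For almost every choice of the digits by fair coin tossing, all points $x=(t,\theta)$ with $t$ finite and all scales $g$ satisfy, in either annulus,
$$\K^g(x)\ge a\limsup_{n\to\infty}\frac{f_a(n)}{g(n)}.$$
\end{itemize}
\end{theorem}

{\em Proof.} (i) Measure distances in the first coordinate through the map $t\mapsto t/(1+|t|)$. Fix $0<\epsilon<1$ and let $m$ be large. We count how many sequences are needed to approximate all orbit segments of length $m$ within an absolute multiple of $\epsilon$. Constants in the counts may depend on $\epsilon$, $a$ and $f$.

The fixed circles need $O(1)$ sequences. For finite $t$, the angle of $T^i(t,\theta)$ is $(\theta-\psi(t))+\psi(t+i)$, and the first summand needs $O(1)$ values. For $t\ge0$ the first coordinate also needs $O(1)$ sequences, because translation does not increase distances there. So on ${\cal A}^+$ it remains to approximate the sequences $(\psi(t+i))_{0\le i<m}$. Put
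$$t_*=m\,2^{af(m)},\qquad V=a(1+f(m)).$$
The definition of $f_a$ gives $G(t_*)\le V2^{af(m)}$.

For $t,t'\in[0,t_*]$, concavity gives $|G(t+i)-G(t'+i)|\le|G(t)-G(t')|$ for all $i\ge0$. Since $Z$ is $1/2$-Lipschitz, it is enough to know $G(t)$ within $\epsilon$. So these values of $t$ need $O(V2^{af(m)})$ sequences.

On $[t_*,\infty)$ the slope of $G$ is at most $G(t_*)/t_*\le V/m$. For $t\ge t_*$, therefore,
$$F(y)=G(t+my)-\lfloor G(t)\rfloor\qquad(0\le y\le1)$$
is concave, with slopes in $[0,V]$ and values in $[0,V+1]$. We have $\psi(t+my)=Z(\lfloor G(t)\rfloor+F(y))$. The function $Z(\lfloor G(t)\rfloor+\cdot)$ on $[0,V+1]$ is determined by at most $V+3$ digits, so it has at most $2^{V+3}$ possible forms.

We approximate $F$ by tangent lines, as is usual for convex sets \cite{Dud}. Let $p=\lceil\sqrt{V/\epsilon}\rceil$. Divide $[0,1]$ into at most $2p$ intervals of length at most $1/p$, in the interior of each of which the slope varies by at most $V/p$. The minimum of supporting lines at their midpoints is within $V/p^2\le\epsilon$ of $F$. The slopes and intercepts of these lines lie in $[0,V+1]$. Rounding them to multiples of $\epsilon$, we see that $2^{O(\sqrt V\log V)}$ functions approximate every possible $F$ within $3\epsilon$.

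Altogether $O(V2^{af(m)})+2^{V+o(V)}=2^{(a+o(1))f(m)}$ sequences suffice. As $\epsilon$ is arbitrary, $h^f(T|_{{\cal A}^+})\le a$.

On ${\cal A}$ we must add the points with $t<0$. If $t\le-m-1/\epsilon$, then for $m$ steps the angle is constant and the first coordinate is within $\epsilon$ of $-\infty$. The interval $[-m-1/\epsilon,0]$ needs $O(m)$ sequences, because $\psi$ and $t/(1+|t|)$ are Lipschitz. This proves the second assertion.

\medskip
(ii) Let $n_j$ be the least integer with $G(n_j)\ge j$. The slope of $G$ tends to zero, so $n_{j+1}-n_j\to\infty$ and $G(n_j+y)-j\to0$ uniformly for $0\le y\le1$. Cover the circle by finitely many open arcs of length less than $1/4$, and let $\beta$ be the corresponding cover of the annulus.

Let $x=(t,\theta)$ with $t$ finite, and put $v=\lfloor t\rfloor$. At time $n_i-v$ the angle of the orbit is $\theta-\psi(t)+z_i/2+o(1)$ as $i\to\infty$. None of our arcs comes within $1/8$ of two antipodal points. Hence there are an integer $i_0$ and a map $\chi$ from the symbols of $\beta$ to $\{0,1\}$ such that
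$$z_i=\chi(\omega(n_i-v))\qquad(i>i_0)$$
for every coding $\omega$ of more than $n_i-v$ steps of $x$.

Call a tuple consisting of an integer $v$, a map $\chi$, an integer $i_0$ and $i_0$ initial digits a {\em decoder}. For all large $j$, a decoder defines by this rule a map $\Delta_j$ from strings of length $n_{j+1}$ to $\{0,1\}^j$. These maps need not be computable. There are countably many decoders, and their family does not depend on $z$. We have shown that for every $z$ and $x$, some decoder sends all codings of $n_{j+1}$ steps of $x$ to $z_1\dots z_j$, for all large $j$.

Fix a decoder. The probability that $z_1\dots z_j=\Delta_j(\omega)$ for some $\omega$ with $\AIC(\omega|n_{j+1})\le j-2\log j$ is at most $2/j^2$. By the Borel--Cantelli lemma, almost surely this happens only finitely often for each decoder. For such $z$, and every $x$ with finite first coordinate,
$$\K(x,\beta,n_{j+1})\ge j-2\log j\qquad\text{for all large }j.$$
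If $n_{j+1}\le n<n_{j+2}$, then $G(n)<j+2$ and $g(n_{j+1})\le g(n)$. Therefore
$$\frac{\K(x,\beta,n_{j+1})}{g(n_{j+1})}\ge(1-o(1))\frac{G(n)}{g(n)}.$$
Since $G(n)\sim af_a(n)$, (ii) follows. $\Box$

\begin{corollary}\label{opt}
Let $f$ be a sublinear scale with $\log\log n=o(f(n))$, and let $a>0$. There is a continuous injective map of the annulus with $h^f(T)=a$ and $\K^{f_a}(x)\ge a$ at every interior point.

Say that a scale $g$ is sufficient if $\K^g(x)\le h^f(T)$ at all points of all continuous compact systems with $h^f(T)\le a$. Then $f_{a'}$ is sufficient for every $a'>a$, and every sufficient scale satisfies $g(n)\ge(1-o(1))f_a(n)$.
\end{corollary}

{\em Proof.} Take the map of ${\cal A}^+$ from Theorem \ref{sharp}. It has $h^f(T)\le a$ and $\K^{f_a}(x)\ge a$, so Theorem \ref{main}(i) excludes $h^f(T)<a$. The last two claims follow from Theorem \ref{main}(i) and Theorem \ref{sharp}(ii). $\Box$

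\medskip

For slow scales, Theorem \ref{main}(ii) is optimal up to a factor $2^{o(f(n))}$. This is the precision with which $h^f$ measures $s(n,\epsilon)$.

\begin{corollary}\label{slow}
Let $f$ be a scale with $f(n)=O(\log\log n)$ and $f(n^2)\sim f(n)$, and let $a>0$. Suppose that $g$ is a scale with $\K^g(x)<\infty$ at all points of all continuous compact systems with $h^f(T)\le a$. Then, for some $c>0$ and all large $n$,
$$g(n)\ge\max\{2^{(a-o(1))f(n)},\ c\log n\}.$$
\end{corollary}

{\em Proof.} If $m\le\sqrt n$ then $nf(m)/m\ge f(1)\sqrt n$, and if $m>\sqrt n$ then $f(m)\ge(1-o(1))f(n)$. So $f_a(n)\ge2^{(a-o(1))f(n)}$, and Theorem \ref{sharp} gives the first bound.

The second comes from the random rotations of \cite{G}, which have $h^f(T)=0$. Let $\beta$ be a cover of the circle by arcs shorter than $1/4$, and let $n\ge2$. If one string codes $n$ steps of the point $0$ for two rotations, their angles differ by at most $1/(4(n-1))$. Thus the angles with $\K(0,\beta,2^j)\le j/2$ form a set of measure $O(2^{-j/2})$. Almost every angle lies in only finitely many of these sets. Hence $j=O(g(2^j))$, and we conclude by monotonicity of $g$. $\Box$

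\medskip

We now derive the table in the introduction. Assume $h^f(T)\le h$ with $0<h<\infty$. The upper bounds follow from Theorem \ref{main} by letting $a$ decrease to $h$. Unless stated otherwise, they are attained by Example \ref{ex} with $a=h$.

\medskip
{\em \underline{Polynomial entropy.}} For $f=\log$, the two terms of $m^a+(n/m)\log m$ balance at $m=n^{1/(1+a)+o(1)}$. So $f_a(n)=n^{a/(1+a)+o(1)}$, and
$$\K(x,\beta,n)\le n^{h/(1+h)+o(1)}.$$
The exponent is attained for every $h$, and by a homeomorphism when $h\ge1$.

\medskip
{\em \underline{Stretched exponential growth.}} Let $f(n)=n^\gamma$ with $0<\gamma<1$. For large $n$ we have $f_a(n)\le n$, so the minimizing $m$ satisfies $am^\gamma\le\log n$. On the other hand, if $am^\gamma\sim(1-\eta)\log n$ with $0<\eta<1$, the term $2^{af(m)}$ is negligible. Hence $f_a(n)\sim n(a/\log n)^{1/\gamma-1}$, and we get the sharp inequality
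$$\K^g(x)\le h^{1/\gamma},\qquad g(n)=\frac n{(\log n)^{1/\gamma-1}}.$$

\medskip
{\em \underline{Almost exponential growth.}} Let $f(n)=n/\log n$. In the same way, the minimizing $m$ is at most $(\log n)^{1+o(1)}$, while for $m=\lceil\log n\rceil$ the term $2^{af(m)}$ is $n^{o(1)}$. So $f_a(n)\sim g(n)=n/\log\log n$ for every $a$, and $\K^g(x)\le h$ is sharp.

\medskip
{\em \underline{Polylogarithmic growth.}} For $f=\log\log$, Theorem \ref{main}(ii) gives
$$\K(x,\beta,n)\le(\log n)^{\max(1,h)+o(1)}.$$
By the proof of Corollary \ref{slow}, the exponent is attained by Example \ref{ex} if $h\ge1$, and by a rotation if $h\le1$.

\medskip

Finally we return to the original inequality, with the same scale on both sides.

\begin{theorem}\label{char}
Let $f$ be a scale such that $\kappa(n)=f(n)/n$ is nonincreasing and tends to zero. The following are equivalent.
\begin{itemize}
\item[(1)] $\K^f(x)\le h^f(T)$ for all maps of compact metric spaces and all points.
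\item[(2)] The same holds for all continuous maps of the annulus.
\item[(3)] $\kappa(2^n)/\kappa(n)\to1$.
\end{itemize}
\end{theorem}

{\em Proof.} Assume (3) and put $m=\lceil\log n\rceil$. Since $\kappa(2^m)\le\kappa(n)\le\kappa(m)$, we have $f(n)\sim n\kappa(m)\ge f(1)n/m$. In particular $\log\log n=o(f(n))$, and $2^{af(m)}=n^{o(1)}=o(f(n))$ for every $a$. Hence $f_a(n)\le(1+o(1))f(n)$. Theorem \ref{main}(i) now gives (1), there being nothing to prove if $h^f(T)=\infty$. Clearly (1) implies (2).

Assume (2). Theorem \ref{sharp} with $a=1$ and $g=f$ gives $f_1(n)\le(1+o(1))f(n)$. Thus the minimizer $m(n)$ for $f_1$ satisfies, for large $n$,
\begin{equation}\label{iter}
2^{f(m(n))}\le2f(n)\le n,\qquad\kappa(m(n))\le(1+o(1))\kappa(n).
\end{equation}
For all $n$ beyond some $n_0$ it follows that $f(m(n))\le f(n)/2$ and $\kappa(m(n))\le2\kappa(n)$. Then $m(n)<n$, and the product $f\kappa$ is no larger at $m(n)$ than at $n$. By induction $f\kappa$ is bounded below by some $c>0$, that is, $f(n)^2\ge cn$ for all $n$.

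The first part of (\ref{iter}) now gives $m(n)\le(\log n)^2/c$ for large $n$. Since $m(n)\to\infty$, we may use this twice, and we get $m(m(2^n))\le n$ for large $n$. Using the second part of (\ref{iter}) twice,
$$\kappa(2^n)\le\kappa(n)\le\kappa\big(m(m(2^n))\big)\le(1+o(1))\kappa(2^n).$$
This is (3). $\Box$

\medskip

For instance, constructivity can be deleted from (\ref{gal}) when $\kappa(n)\sim1/\log^*n$, where $\log^*n$ is the number of logarithms needed to bring $n$ below $1$. It cannot be deleted when $\kappa(n)=1/\log\cdots\log n$, with any fixed number of logarithms.

Two points are not settled here. When $\limsup\log n/f(n)>a$, our extremal maps are injective but not onto, and we do not know whether homeomorphisms can be equally complex. Also, Theorems \ref{finite} and \ref{main}(ii) apply to irregular slow scales that satisfy the hypotheses of neither Corollary \ref{opt} nor Corollary \ref{slow}, but we do not claim that they are optimal there.

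\end{document}
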